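\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\lct}{\mathrm{lct}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\textbf{\large POLES SMALLER THAN $-(n-2)$ OF THE TOPOLOGICAL ZETA
FUNCTION OF AN IDEAL IN DIMENSION $n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
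\maketitle

\begin{abstract}
Van Proeyen and Veys showed how to read off the poles of the topological
zeta function of an ideal in two variables from its minimal
principalization. We extend their criterion to all ideals in $n$ variables
and all principalizations, for the candidate poles smaller than $-(n-2)$.
Such a number is a pole exactly when it comes from a Rees divisor, from a
rupture divisor, or from a Du Val singularity cut out by $n-2$ general
elements of the ideal. Apart from minus the log canonical threshold, these
poles are simple and have negative residue. The range is optimal: the
criterion fails at every rational number in $[-(n-2),0)$.
\end{abstract}

\begin{center}\footnotesize
\emph{2020 Mathematics Subject Classification.} 14E15, 14E18, 14B05, 32S05.
\end{center}

\section{Introduction}

We begin by recalling the topological zeta function of an ideal and what is
known about the cancellation of its candidate poles. Then we describe our
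results.

\medskip

Let $\cI=(f_1,\dots,f_l)\subset\C[x_1,\dots,x_n]$ be a non-zero ideal whose
zero locus $V(\cI)$ contains the origin. Let $\sigma:X\to U$ be a
principalization of $\cI$ over a Zariski neighbourhood $U$ of $0$. So $X$ is
smooth, $\sigma$ is projective and an isomorphism outside $V(\cI)$, and
$\cI\cO_X=\cO_X(-F)$, where $F=\sum_i N_iE_i$ has simple normal crossings
support. Write $K_X=\sum_i(\nu_i-1)E_i$ for the divisor of
$\sigma^*(dx_1\wedge\dots\wedge dx_n)$. After shrinking $U$, every $E_i$ meets
$\sigma^{-1}(0)$. The local \emph{topological zeta function} of $\cI$ is
\[
Z_{\cI}(s)=\sum_{I}\chi\bigl(E_I^\circ\cap\sigma^{-1}(0)\bigr)
\prod_{i\in I}\frac1{\nu_i+sN_i},
\qquad E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j .
\]
It does not depend on $\sigma$; see \cite{DL1,DL2} for one polynomial and
\cite{VZ,VV} for ideals. We call $\nu_i/N_i$ the \emph{ratio} of $E_i$. The
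smallest ratio is the log canonical threshold of $\cI$ at $0$, denoted by
$\lct$.

Every pole is one of the candidate poles $-\nu_i/N_i$, but usually many
candidates cancel. For $n=2$ one knows exactly which ones survive. This is
due to Veys \cite{V} for one polynomial and to Van Proeyen and Veys
\cite[Theorem 4.2]{VV} for ideals. Rodrigues and Veys \cite{RV} studied
functions on normal surfaces.

In higher dimension the results are partial. For one polynomial, poles of
order $n$ and $n-1$ are treated by Rodrigues \cite{R}, Nicaise and Xu
\cite{NX} and Esterov \cite{E}. A sufficient condition for being a pole of
the motivic zeta function is given in \cite{BLSZ}. Segers and Veys \cite{SV}
determined which numbers smaller than $-1$ occur as poles for polynomials in
three variables. Lower bounds for the poles in any dimension are proved in
\cite{Se,SVV} for polynomials and by Cobo and Segers \cite{CS} for ideals.

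\medskip

In this paper we decide, for every ideal in every dimension, which candidate
poles smaller than $-(n-2)$ are poles. For $n=2$ this range contains all
candidates. The answer uses the morphism
$\varphi=(f_1:\dots:f_l):X\to\PP^{l-1}$. By Theorem~\ref{main}, a number
$s_0<-(n-2)$ is a pole in exactly three situations.
\begin{itemize}
\item It is the candidate pole of a \emph{Rees divisor}, that is, of an $E_i$
which is not contracted on the blow-up of $\cI$.
\item It is the candidate pole of a \emph{rupture divisor}. This is an $E_i$
above $0$ on which $\varphi$ is a fibration in curves with at least three
special points (Definition~\ref{def}).
\item It equals $-(n-2)-1/h$, and $n-2$ general linear combinations of the
$f_i$ define a Du Val singularity with Coxeter number $h$.
\end{itemize}
No minimal principalization is needed. All these poles are simple with
negative residue, except possibly for $-\lct$.

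The bound cannot be improved. For every $n\ge3$ and every rational number
$s_0\in[-(n-2),0)$ we construct a Rees divisor whose candidate pole $s_0$ is
not a pole (Theorem~\ref{sharp}).

The proof splits $Z_\cI$ into the zeta function of an ideal with $n-2$
generators and a zeta function on a surface (Section~\ref{s:surface}). On the
surface we recover the inequalities behind the sign argument of \cite{V,VV}
(Section~\ref{s:relations}). The other term is controlled with jet schemes
(Section~\ref{s:jets}). In the last section we deduce the same criterion for
the Hodge zeta function.

\section{Reduction to a generic surface}\label{s:surface}

From now on $n\ge3$, and we put
\[
c=n-2 .
\]
Let $L=\varphi^*\cO(1)\cong\cO_X(-F)$ and
$\psi=(\sigma,\varphi):X\to U\times\PP^{l-1}$. The image of $\psi$ is the
blow-up of $\cI$.

\begin{definition}\label{def}
We call $E_i$ a \emph{Rees divisor} if $\dim\psi(E_i)=n-1$. We call $E_i$ a
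\emph{rupture divisor} if $\sigma(E_i)=\{0\}$, $\dim\varphi(E_i)=n-2$, and an
irreducible component of a general fibre of $\varphi|_{E_i}$ has at least
three intersection points with other components $E_j$ satisfying
$\nu_j-\frac{\nu_i}{N_i}N_j\ne1$.
\end{definition}

The components of the general fibres are numerically equivalent smooth
curves, so the choice of component is irrelevant. The Rees divisors are the
components of the zero divisor of $\cI$ on its normalized blow-up. Hence they
occur on every principalization.

\begin{lemma}\label{rees}
If $E_i$ is a Rees divisor and $\dim\sigma(E_i)=e$, then
$\nu_i\le(n-1-e)N_i+1$.
\end{lemma}

\begin{proof}
We may use any principalization. Order reduction for the marked ideal
$(\cI,1)$ gives one that is a composition of blow-ups in smooth irreducible
centres, possibly of codimension one, with $F=\sum_kD_k$
\cite[Chapter 3]{K1}. Here $D_k$ is the total transform of the $k$th
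exceptional divisor. If the $k$th centre has codimension $c_k$, then
$K_X=\sum_k(c_k-1)D_k$. When $E_i$ occurs in $D_k$, that centre has dimension
at least $e$, so $c_k-1\le n-1-e$.
\end{proof}

Fix general $\C$-linear combinations $g_1,\dots,g_c$ of $f_1,\dots,f_l$. They
define a general linear subspace $\Lambda\subset\PP^{l-1}$ of codimension $c$,
which is empty if $l\le c$. Put
\[
\cJ=(g_1,\dots,g_c),\qquad S=\varphi^{-1}(\Lambda),\qquad
S_0=S\cap\sigma^{-1}(0).
\]
By Bertini's theorem $S$ is a smooth surface, possibly empty or disconnected,
which is transversal to all intersections of the $E_i$. No component of $S$
lies in the support of $F$. So the Stein factorization of $\sigma|_S$ gives a
proper birational morphism $S\to\Sigma$ onto a normal surface.

We work near $S_0$. A \emph{curve of $S$} is a component of some $S\cap E_i$
that meets $S_0$; it inherits the numerical data of $E_i$. It is
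\emph{complete} if it lies in $S_0$, and \emph{open} otherwise. We replace
every open curve by its germs at its finitely many points on $S_0$, and treat
these germs as separate curves. The curves of $S$ have normal crossings, and
the intersection matrix of the complete ones is negative definite. Define
\[
Z_S(s)=\sum_I\chi(E_I^\circ\cap S_0)\prod_{i\in I}\frac1{\nu_i+sN_i}.
\]
Only sets $I$ with one or two elements contribute to this sum.

\begin{proposition}\label{split}
We have $\displaystyle Z_\cI(s)=Z_\cJ(s)+\frac{s}{s+c}\,Z_S(s)$.
\end{proposition}

\begin{proof}
The ideal $\cJ\cO_X$ is the product of $\cO_X(-F)$ and the ideal of $S$. So the
blow-up $X'\to X$ of $S$ gives a principalization of $\cJ$. Its new divisor
$E'$ has data $(N,\nu)=(1,c)$; for $c=1$ we have $X'=X$ and $E'=S$. Each point
of $S_0$ is replaced by a $\PP^{c-1}$ inside $E'$, which multiplies its
contribution by $c/(s+c)$. Hence $Z_\cJ=Z_\cI-Z_S+\frac{c}{s+c}Z_S$.
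\end{proof}

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item Let $C\subset E_i$ be a curve of $S$. If $C$ is open or $L\cdot C>0$, then
$E_i$ is a Rees divisor. Otherwise $\sigma(E_i)=\{0\}$, $\dim\varphi(E_i)=c$,
and $C$ is a component of a general fibre of $\varphi|_{E_i}$.
\item An open curve satisfies $\nu\le cN+1$.
\item A Rees or rupture divisor with ratio larger than $c$ contains a curve
of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $C$ is complete with $L\cdot C=0$ if and only if $\psi(C)$ is a
point. If $E_i$ is a Rees divisor, then the points of $\psi(E_i)$ with
infinite fibre in $E_i$ form a set of dimension at most $n-3<c$. This set is
disjoint from $U\times\Lambda$, so $\psi(C)$ is not a point.

If $E_i$ is not a Rees divisor, then $\dim\psi(E_i)\le c$. Hence
$\psi(E_i)\cap(U\times\Lambda)$ is finite and $\psi(C)$ is a point. The fibre
of $\psi(E_i)$ above $0$ meets $\Lambda$, so it has dimension $c$ and equals
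$\psi(E_i)$. Finally, $\Lambda\cap\varphi(E_i)$ consists of general points of
$\varphi(E_i)$.

(2) This follows from (1) and Lemma~\ref{rees}, with $e\ge1$.

(3) It suffices that the fibre of $\psi(E_i)$ above $0$ has dimension at least
$c$. For a rupture divisor this is part of the definition. For a Rees divisor
it holds because Lemma~\ref{rees} gives $\dim\sigma(E_i)\le1$.
\end{proof}

\section{Relations between numerical data}\label{s:relations}

Given a rational number $\lambda$, we write $\alpha=\nu-\lambda N$ for any
divisor or curve with data $(N,\nu)$. If a curve $C$ of $S$ meets another one
in a point $p$, then $\alpha_p$ denotes the value of $\alpha$ for that other
curve.

By adjunction we can take $K_S=\sum_C(\nu_C-cN_C-1)C$. With
$D=\sum_C(1-\alpha_C)C$ this becomes
\begin{equation}\label{KD}
K_S+D=(\lambda-c)F|_S\sim_\Q-(\lambda-c)L|_S .
\end{equation}
Intersecting with a complete curve $C$ of genus $g$ and ratio $\lambda$, we find
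\begin{equation}\label{relation}
\sum_p(1-\alpha_p)+\delta=2-2g,\qquad\text{where }\delta=(\lambda-c)\,L\cdot C .
\end{equation}
The assumption $\lambda>c$ gives $\delta\ge0$. It also gives $\alpha<1$ for all
open curves, by Lemma~\ref{dictionary}(2).

The next inequality plays the role of that of Loeser for plane curves
\cite[Proposition II.3.1]{Lo}. A different extension of Loeser's inequality
is proved in \cite{E}.

\begin{lemma}\label{alpha}
Let $C$ be a complete curve with ratio $\lambda>c$. Then $\alpha_p\le1$ for all
its intersection points $p$ with other curves of $S$.
\end{lemma}

\begin{proof}
Let $H$ be the inverse image on $S$ of a general hyperplane of $\PP^{l-1}$.
Contract successively complete $(-1)$-curves other than the image of $C$,
until none is left. We obtain a smooth surface $S'$, and we denote direct
images on it by primes. By \eqref{KD}, the divisor $K_S+D+(\lambda-c)H$ has
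degree zero on all complete curves. So it is the pull-back of
$K_{S'}+D'+(\lambda-c)H'$, which has the same property.

Write $D'+(\lambda-c)H'=C'+B_1+B_2$, where $B_1$ is supported on the complete
curves $\Gamma\ne C'$ and $B_2$ has no complete component. We have $B_2\ge0$,
since open curves satisfy $\alpha<1$. Each $\Gamma$ has negative
self-intersection and is not a $(-1)$-curve, so $K_{S'}\cdot\Gamma\ge0$.
Therefore $B_1\cdot\Gamma\le0$ for all $\Gamma$, and negative definiteness
gives $B_1\ge0$.

Now $C$ is the normalization of $C'$. The different of $B_1+B_2$ on $C$ is the
conductor plus the pull-back of $B_1+B_2$, so it is effective. The different
is unchanged under crepant pull-back \cite[Section 4.1]{K2}. Computed on $S$,
it equals $\sum_p(1-\alpha_p)p+(\lambda-c)H|_C$. As $H$ avoids the points $p$,
the lemma follows.
\end{proof}

We will use the \emph{connectedness theorem} of Koll\'ar and Shokurov
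\cite[Theorem 5.48]{KM}. Let $\pi:Y\to W$ be proper and birational, with $Y$
smooth and $W$ normal. Let $B$ be a $\Q$-divisor on $Y$ with simple normal
crossings support, such that $\pi_*B\ge0$ and $-(K_Y+B)$ is $\pi$-nef. Then
the union of the components of $B$ with coefficient at least $1$ has
connected intersection with every fibre of $\pi$.

\begin{lemma}\label{meets}
If $\lambda\ge\max(c,\lct)$, then every connected component of $S_0$ meets a
curve with $\alpha\le0$.
\end{lemma}

\begin{proof}
On the variety $X'$ from the proof of Proposition~\ref{split}, put
$B=E'+\sum_i(1-\alpha_i)E_i$. Here $E_i$ and $F$ also denote their pull-backs.
Non-exceptional components have $\nu_i=1$, so the direct image of $B$ on $U$ is
effective. Moreover
\[
-(K_{X'}+B)=(\lambda-c)(-F)+c(-F-E')
\]
is nef over $U$, because $\cI$ and $\cJ$ generate $\cO(-F)$ and $\cO(-F-E')$.
We apply the connectedness theorem and take the image in $X$. It follows that
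the union of $S_0$ and $\bigcup_{\alpha_i\le0}E_i\cap\sigma^{-1}(0)$ is
connected. The second set is non-empty since $\lambda\ge\lct$.
\end{proof}

\begin{proposition}\label{surface}
Let $\lambda>c$.
\begin{enumerate}
\item If $\lambda>\lct$, then $Z_S$ has at most a simple pole at $-\lambda$. The
residue is negative if there is a Rees or rupture divisor with ratio
$\lambda$, and zero otherwise.
\item If $\lambda=\lct$, then there is a Rees or rupture divisor with ratio
$\lambda$, and $Z_S$ has a pole at $-\lambda$ with positive leading
coefficient. If this pole is double, then $1/(\lambda-c)$ is an integer.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a curve $C$ with ratio $\lambda$ \emph{essential} if it is open, if
$\delta>0$, or if $\alpha_p\ne1$ for at least three points $p$. By
Lemma~\ref{dictionary}, an essential curve exists if and only if there is a
Rees or rupture divisor with ratio $\lambda$.

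\smallskip
(1) Let $C$ have ratio $\lambda$. We claim that $\alpha_p<0$ for one point $p$
of $C$, and that $\alpha_p>0$ for all the others.

Apply Lemma~\ref{meets} to the number $\max(c,\lct)<\lambda$. We see that the
connected component of $S_0$ which meets $C$ also meets a curve with
$\alpha<0$. By \eqref{KD}, the connectedness theorem applies to $S\to\Sigma$
and $D$. So there is a chain of curves $C=C_0,\dots,C_k$, each meeting the
next, with $\alpha<0$ for $C_k$ and $\alpha=0$ for the others. Take $k$
minimal. If $C_{k-1}$ is open, it meets no curve other than $C_k$. If it is
complete, then all terms on the left of \eqref{relation} are non-negative by
Lemma~\ref{alpha}, and one of them exceeds $1$. Hence $g=0$, and $\alpha_p>0$
for its other intersection points. In both cases $k=1$, which proves the
claim.

In particular, two curves with ratio $\lambda$ never meet, so the pole is at
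most simple. An open curve contributes $1/(N\alpha_p)<0$ to the residue. A
complete curve is rational and contributes
\[
R=\frac1N\Bigl(2+\sum_p\Bigl(\frac1{\alpha_p}-1\Bigr)\Bigr).
\]
Let $b_1,\dots,b_r\in[0,1)$ be the numbers $1-\alpha_p$ for the points with
$\alpha_p>0$, and put $b=\delta+\sum_jb_j$. By \eqref{relation} the negative
$\alpha_p$ equals $b-1$. So $b<1$ and
\[
NR=\sum_j\frac{b_j}{1-b_j}-\frac{b}{1-b}\le-\frac{\delta}{1-b}\le0 .
\]
We have $R=0$ if and only if $\delta=0$ and at most one $b_j$ is non-zero. This
means exactly that $C$ is not essential.

\smallskip
(2) Now $a=\nu-cN$ is a positive integer for every curve, and $a=1$ for the
open ones. So $K_S=\sum(a_C-1)C$ is effective and supported on complete
curves. Let $S\to S''$ be the contraction to the minimal resolution of
$\Sigma$. Then $K_{S''}$ is effective, exceptional and nef over $\Sigma$, hence
zero. Thus the complete curves on $S''$ are $(-2)$-curves forming Dynkin
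diagrams. Since $S$ is obtained from $S''$ by blowing up points, the complete
curves of $S$ are rational and their dual graph is a forest.

Moreover, two curves of $S$ that meet have coprime values of $a$. Indeed, the
curves on $S''$ have $a=1$. A blow-up creates a curve with $a=2$, $a=a_1+1$ or
$a=a_1+a_2$, according to whether its centre lies on zero, one or two of the
curves created before.

Rees divisors exist, and their ratios are at least $\lct>c$. So
$S_0\neq\emptyset$ by Lemma~\ref{dictionary}(3), and Lemma~\ref{meets} yields a
curve with ratio $\lambda$. If two such curves meet, then $-\lambda$ is a double
pole with positive leading coefficient. In that case
$\lambda-c=a_1/N_1=a_2/N_2$ with $\gcd(a_1,a_2)=1$, so $1/(\lambda-c)\in\Z$. If
no two of them meet, then all $\alpha_p$ are positive. An open curve then
contributes $1/N$ or $1/(N\alpha_p)$ to the residue, and a complete one
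contributes $R\ge2/N$ by Lemma~\ref{alpha}.

It remains to find an essential curve. We may assume that all curves with
ratio $\lambda$ are complete and have $\delta=0$. They form a forest, so one of
them has at most one point with $\alpha_p=0$. For that curve
$\sum_p(1-\alpha_p)=2$, where all terms lie in $[0,1]$ and at most one equals
$1$. Hence at least three terms are non-zero.
\end{proof}

\section{Ideals with $n-2$ generators}\label{s:jets}

We turn to the term $Z_\cJ$. The Du Val singularities $A_\mu$, $D_\mu$, $E_6$,
$E_7$, $E_8$ have Coxeter numbers $h=\mu+1$, $2\mu-2$, $12$, $18$, $30$. The
index $\mu$ is the number of exceptional curves in the minimal resolution.

\begin{proposition}\label{ci}
If the scheme $V(\cJ)$ has a Du Val singularity at $0$, then
\begin{equation}\label{duval}
Z_\cJ(s)=\frac{c}{s+c}-\frac{s}{s+c}\cdot\frac{\mu}{h(s+c)+1}.
\end{equation}
In all other cases, including the smooth one, $Z_\cJ$ has no pole smaller
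than $-c$.
\end{proposition}

We bound the poles through the divisibility of jet schemes. This method is
due to Segers \cite{Se} and was developed in \cite{SVV,CS}. For $n-2$
generators, \cite{CS} gives the bound $-c-\frac12$. We gain the missing
$\frac12$ by reparametrizing the jets.

\medskip

Let $H(\,\cdot\,)\in\Z[u,v]$ be the Hodge polynomial, and put $q=uv$. In terms
of a principalization $\sigma$ of $\cJ$, the Hodge zeta function is
\[
Z^{\rm Hod}_\cJ(T)=\sum_IH\bigl(E_I^\circ\cap\sigma^{-1}(0)\bigr)
\prod_{i\in I}\frac{(q-1)T^{N_i}}{q^{\nu_i}-T^{N_i}} .
\]
One recovers $Z_\cJ(s)$ by putting $u=v=\exp(\varepsilon/2)$ and
$T=\exp(-s\varepsilon)$, and letting $\varepsilon\to0$. Let $M_j$ be the variety
of local homomorphisms $\C[[x]]/\cJ\to\C[t]/(t^j)$. The arcs through $0$ along
which $\cJ$ has order at least $j$ have measure $H(M_j)q^{-nj}$. So the formula
of Denef and Loeser \cite{DL2}, \cite[(2.4)]{VZ} reads
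\begin{equation}\label{jets}
Z^{\rm Hod}_\cJ(T)=1-q^n(T^{-1}-1)\sum_{j\ge1}H(M_j)(q^{-n}T)^j .
\end{equation}
In particular, if $\cJ'$ is an ideal in $e$ variables with an isomorphic
complete local quotient ring, then
\begin{equation}\label{shift}
\frac{1-Z_\cJ(s)}{s}=\frac{1-Z_{\cJ'}(s+n-e)}{s+n-e}.
\end{equation}

We call a variety \emph{$a$-divisible} if it is a finite disjoint union of
locally closed subsets of the form $W\times\A^a$. For $a\le0$ this is no
condition. If the reduced fibres of a morphism $V\to B$ over all scheme points
of $B$ are $a$-divisible, then so is $V$. This follows by spreading out from
the generic points and noetherian induction.

The next lemma is a version of the results in \cite{Se,CS}, and we prove it
by Segers' induction.

\begin{lemma}\label{congruences}
Let $K$ be a field of characteristic zero, and let
$G_1,\dots,G_r\in K[t,z_1,\dots,z_p]$ with $r<p$. For $j\ge1$, the variety of
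solutions of $G=0$ in $(K[t]/(t^j))^p$ is $(j-1)$-divisible. The same holds
for the solutions with a prescribed value $z(0)\in K^p$.
\end{lemma}

\begin{proof}
The second statement for all $K$ implies the first. We use induction on
$j+r$, and we may take $z(0)=0$. The cases $j=1$ and $r=0$ are clear, and so is
the case without solutions.

If some $\partial G_k/\partial z_i$ is non-zero at $t=z=0$, then the implicit
function theorem eliminates one equation and one unknown. Otherwise
$G(t,tz)\equiv G(t,0)$ modulo $t^2$. Since there are solutions, we get
$G(t,tz)=t^2G'(t,z)$. Our variety is then the product of $\A^p$ and the variety
of solutions of $G'=0$ modulo $t^{j-2}$. It is $(p+j-3)$-divisible, and
$p\ge2$.
\end{proof}

\begin{lemma}\label{weights}
Suppose that $\C[[x]]/\cJ\cong\C[[y_1,\dots,y_e]]/(P_1,\dots,P_{e-2})$. Give the
$y_k$ positive integer weights $w_k$. Suppose that all $P_k$ have weighted
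order at least $d$, where $d>\max_k w_k$ and $\sum_kw_k\le(e-2)d$. Then $M_j$
is $(2j-e-1)$-divisible for all $j\ge 1$.
\end{lemma}

\begin{proof}
For a jet $y$ put $\rho=\min_k\ord_t(y_k)/w_k$. The jets with $d\rho>j-1$ satisfy
the equations automatically. They form an affine space of dimension at least
$\sum_k(j-1)(1-w_k/d)\ge2(j-1)$.

We partition the other jets according to $\rho$ and the first index $i$ at
which the minimum is attained. A part is given by $\ord y_i=m_i=w_i\rho$ and
$\ord y_k\ge m_k$ for $k\ne i$. Here $m_k=\lfloor w_k\rho\rfloor+1$ for $k<i$,
and $m_k=\lceil w_k\rho\rceil$ for $k>i$. Put $m=\lceil d\rho\rceil$. Then
$m_k\le m\le j-1$ for all $k$.

There is a unique way to write
\[
y_i=a\tau^{m_i},\qquad a\in\C^*,\qquad
\tau=t(1+b_1t+\dots+b_{j-m_i-1}t^{j-m_i-1}).
\]
We use $\tau$ as a new uniformizer of $\C[t]/(t^j)$. For $k\neq i$ write
$y_k=\tau^{m_k}z_k(\tau)$, with $z_k$ defined modulo $\tau^{j-m_k}$. After this
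substitution every $P_k$ is divisible by $\tau^m$. So the equations become
$e-2$ polynomial congruences modulo $\tau^{j-m}$ in the $e-1$ unknowns $z_k$.
They depend on $a$, but not on the $b$'s.

Thus the $b$'s and the last $m-m_k$ coefficients of each $z_k$ are free. We
apply Lemma~\ref{congruences} to the fibres over $a$. It shows that our part
is divisible with exponent
\begin{align*}
&(j-m_i-1)+\sum_{k\ne i}(m-m_k)+(j-m-1)=2j-2+(e-2)m-\sum_km_k\\
&\qquad\ge2j-2+\rho\Bigl((e-2)d-\sum_kw_k\Bigr)-(e-1)\ge2j-e-1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{nopole}
Suppose that $M_j$ is $(2j-\kappa)$-divisible for all $j$, with $\kappa$ a
constant. Then $Z^{\rm Hod}_\cJ$ can be written with only factors $q^\nu-T^N$
with $\nu/N\le c$ in the denominator, and $Z_\cJ$ has no pole smaller than $-c$.
\end{lemma}

\begin{proof}
Write $Z^{\rm Hod}_\cJ=A/(B_1B_2)$ with $A\in\Z[u,v,T]$. Here $B_1$ is the product
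of the factors $q^{\nu_i}-T^{N_i}$ with ratio larger than $c$, and $B_2$ is the
product of the others. We work over an algebraic closure of $\Q(v)((u))$, with
the $u$-adic valuation. By \eqref{jets}, the coefficient of $T^j$ in
$Z^{\rm Hod}_\cJ$ has valuation at least $-cj$ minus a constant. So the series
$A/B_1=B_2Z^{\rm Hod}_\cJ$ converges on the disc $\ord_uT>c$. This disc contains
all roots of $B_1$, and hence $B_1$ divides $A$.

The leading coefficient of $B_1$ is $\pm1$, so $A'=A/B_1\in\Z[u,v,T]$. Under the
substitution above, $q^\nu-T^N=\varepsilon(\nu+sN)+O(\varepsilon^2)$, and the
Taylor coefficients of $A'$ in $\varepsilon$ are polynomials in $s$. Therefore
$Z_\cJ(s)\prod_{\nu_i/N_i\le c}(\nu_i+sN_i)$ is a polynomial.
\end{proof}

We need one more remark. Take a resolution of a Du Val singularity whose
exceptional curves $C_i$ have normal crossings, with log discrepancies $a_i$.
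Then
\begin{equation}\label{stringy}
\sum_{I\neq\emptyset}\chi(C_I^\circ)\prod_{i\in I}\frac1{a_i}=\mu+1 .
\end{equation}
Indeed, the left side is invariant under blowing up a point, and on the
minimal resolution all $a_i$ equal $1$.

\begin{proof}[Proof of Proposition~\ref{ci}]
Eliminating variables, we write
\[
\C[[x]]/\cJ\cong\C[[y_1,\dots,y_e]]/(P_1,\dots,P_{e-2}),
\]
where the $P_k$ have order at least two and may be zero. If $e=2$, then
$M_j=\A^{2j-2}$. If $e\ge4$, then Lemma~\ref{weights} applies with all weights
$1$ and $d=2$. In both cases we conclude by Lemma~\ref{nopole}.

Let $e=3$ and write $P=P_1$. By the usual reduction to the normal forms of
double points (see \cite[Section 4.2]{KM}), one of the following holds in
suitable formal coordinates, up to a unit.
\begin{enumerate}
\item[(a)] $P$ has weighted order at least $w_1+w_2+w_3$, for one of the weight
vectors $(1,1,1)$, $(2,1,1)$, $(3,2,1)$.
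\item[(b)] $P=y_1y_2$ or $P=y_1^2+y_2^2y_3$.
\item[(c)] $P$ is one of the Du Val normal forms.
\end{enumerate}
In case (a) we use Lemmas~\ref{weights} and~\ref{nopole} again. In case (b),
the blow-up of the line $y_1=y_2=0$ is an embedded resolution in which all
ratios are $1$. Then \eqref{shift} gives the result.

In case (c), $P$ is weighted homogeneous with an isolated singularity. The sum
of the weights divided by the degree is $1+1/h$. The weighted blow-up is an
embedded $\Q$-resolution: it has abelian quotient singularities, and normal
crossings in the orbifold charts. It has two components, with ratios $1$ and
$1+1/h$. On such a resolution, $Z_P$ is given by the usual formula, with
constant multiplicities attached to the strata \cite{LMVV}. Since $Z_P(0)=1$
\cite{DL1}, we obtain
\[
Z_P(s)=\frac{\gamma s+h+1}{(s+1)(hs+h+1)}
\]
for some $\gamma\in\Q$.

We compute the residue at $-1$ on an ordinary embedded resolution that is an
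isomorphism outside $0$. All its exceptional divisors satisfy $\nu_i>N_i$, by
inversion of adjunction \cite[Theorem 5.50]{KM}. So the residue is the sum
\eqref{stringy} for the strict transform, with $a_i=\nu_i-N_i$. Hence
$\gamma=h-\mu$. This is \eqref{duval} for $n=3$, and \eqref{shift} extends it to
all $n$.
\end{proof}

\section{Poles of a zeta function of an ideal}

We can now state and prove the criterion.

\begin{theorem}\label{main}
Let $n\ge3$, and let $\cI\subset\C[x_1,\dots,x_n]$ be a non-zero ideal vanishing
at $0$. Take any principalization of $\cI$, and consider its components
$E_i(N_i,\nu_i)$ that meet the fibre above $0$. A number $s_0<-(n-2)$ is a pole
of $Z_\cI$ if and only if at least one of the following holds:
\begin{enumerate}
\item $s_0=-\nu_i/N_i$ for a Rees divisor $E_i$;
\item $s_0=-\nu_i/N_i$ for a rupture divisor $E_i$;
\item $s_0=-(n-2)-1/h$, and $n-2$ general linear combinations of the generators
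of $\cI$ define at $0$ a Du Val singularity with Coxeter number $h$.
\end{enumerate}
Such a pole is simple with negative residue, unless $s_0=-\lct$.

If $\lct>n-2$, then $-\lct$ is a pole of order one or two with positive leading
coefficient. Order two is only possible when $\lct=n-2+1/i$ for some
$i\in\Z_{>0}$.
\end{theorem}

\begin{proof}
The factor $s/(s+c)$ in Proposition~\ref{split} is positive for $s<-c$. Neither
$Z_\cI$ nor $Z_S$ has a candidate pole larger than $-\lct$. So if $V(\cJ)$ does
not have a Du Val singularity at $0$, the theorem follows from
Propositions~\ref{split}, \ref{surface} and~\ref{ci}.

In the Du Val case put $\lambda_0=c+1/h$. Then
\[
Z_\cI(s)=\frac{c}{s+c}+\frac{s}{s+c}
\Bigl(Z_S(s)-\frac{\mu/h}{s+\lambda_0}\Bigr),
\]
and only $s_0=-\lambda_0$ needs a further argument. We cannot have
$\lambda_0<\lct$, because $Z_\cI$ would then have a pole larger than $-\lct$. If
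$\lambda_0>\lct$, the residue of $Z_S$ at $-\lambda_0$ is at most zero, so the
residue of $Z_\cI$ is negative.

Suppose that $\lambda_0=\lct$. If $Z_S$ has a double pole at $-\lambda_0$, we are
done by Proposition~\ref{surface}(2). Otherwise, as $Z_S$ vanishes at
infinity, Proposition~\ref{surface} gives
\[
Z_S(s)=\frac{R_0}{s+\lambda_0}+\sum_{k\ge1}\frac{R_k}{s+\lambda_k},
\qquad\text{with }\lambda_k>\lambda_0\text{ and }R_k<0\text{ for }k\ge1 .
\]
Every component of $V(\cI)$ is the image of a Rees divisor. Since $\lct>c$,
Lemma~\ref{rees} shows that $\dim V(\cI)\le1$. Hence $S$ is a resolution of
$V(\cJ)$ near $0$. Its log discrepancies are the numbers $\nu-cN$, and these
equal $1$ for the open curves. So \eqref{stringy} yields
\[
\mu+1=Z_S(-c)\le hR_0 .
\]
Therefore $R_0-\mu/h>0$, and $-\lambda_0$ is a pole of $Z_\cI$ with positive
residue.
\end{proof}

\begin{remark}
For $n=2$, conditions 1 and 2 give back \cite[Theorem 4.2]{VV}. By relation (1)
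of that paper, the divisors in its first four cases are the Rees divisors
that do not fall under the fifth. On the minimal principalization all
$\alpha_p$ are smaller than $1$, so the divisors in the fifth case are Rees or
rupture divisors. Condition 3 has no counterpart for $n=2$, and it cannot be
omitted. For the ideal $(x^2+y^3+z^5)$ it is the only source of the pole
$-31/30$.
\end{remark}

\begin{example}
Let $\cI=(x,y,z)\cdot(z,x^2+y^3)\subset\C[x,y,z]$. After blowing up the origin,
the ideal becomes $y^2(z,\,y(x^2+y))$ in the $y$-chart. One finds the
following.
\begin{itemize}
\item There are three Rees divisors, with $(N,\nu)=(2,3)$, $(3,4)$ and $(1,2)$.
\item There is one rupture divisor. It is given by the weights $(3,2,6)$ and
has $(N,\nu)=(8,11)$. The three values $\alpha_p\neq1$ are $-\frac18$,
$\frac12$ and $\frac58$.
\item A general element of $\cI$ has an $A_2$ singularity, so $h=3$.
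\end{itemize}
So the poles smaller than $-1$ are $-\frac43$, $-\frac{11}8$, $-\frac32$ and
$-2$. A direct computation confirms this:
\[
Z_\cI(s)=\frac{46s^3+254s^2+454s+264}{(3s+4)(8s+11)(2s+3)(s+2)} .
\]
\end{example}

\section{Optimality of the bound}

In this section we show that no negative rational number can be added to the
range of Theorem~\ref{main}.

\begin{theorem}\label{sharp}
Let $n\ge3$ and let $\lambda\in(0,n-2]$ be rational. There is an ideal
$\cI\subset\C[x_1,\dots,x_n]$ which has a Rees divisor with ratio $\lambda$,
meeting the fibre above $0$, such that $-\lambda$ is not a pole of $Z_\cI$.
\end{theorem}

\begin{proof}
Suppose first that $\lambda<c$. Choose an integer $M\ge2$ with
$M/(c-\lambda)\in\Z$. If $n=3$, take $w=1$ and a large $d\equiv3\bmod M$. If
$n\ge4$, take $w=M-1$ and a large multiple $d$ of $w$ with $d\equiv1\bmod M$.
Put $\nu_0=n-1+w$. In both cases $M$ divides $cd-\nu_0$. Hence
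\[
m=\frac{cd-\nu_0}{c-\lambda}-d=\frac{\lambda d-\nu_0}{c-\lambda}
\]
is a positive integer, and $(\nu_0+cm)/(d+m)=\lambda$.

Give the variables the weights $(1,\dots,1,w)$. Let $\fa_e$ be the ideal
generated by the monomials of weighted degree at least $e$. For weighted
homogeneous polynomials $P_k$ put
\[
\fb_e(P_1,P_2,\dots)=\sum_kP_k\,\fa_{e-\deg P_k}+\fa_{e+m}.
\]
We take $\cI=\fb_d(x_1^3+x_2^3+x_3^3,\,x_4,\dots,x_n)$.

Consider the weighted blow-up of the origin. The $c$ polynomials above define
an elliptic curve $V$ in its exceptional divisor, and the blow-up is smooth
along $V$. Outside $V$, the ideals $\cI$ and $\fa_d$ have the same pull-back; at
the singular point, which exists if $w>1$, both are generated by $x_n^{d/w}$.
At each point of $V$ there are local coordinates in which the pull-backs are
\[
t^d(y_1,\dots,y_c,t^m)\qquad\text{and}\qquad(t^d),
\]
and the Jacobian is a unit times $t^{\nu_0-1}$. So for each of the two ideals,
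all points of $V$ give the same contribution to the zeta function. As
$\chi(V)=0$, we get
\[
Z_\cI(s)=Z_{\fa_d}(s)=\frac{\nu_0}{\nu_0+ds}.
\]
The last equality is the toric formula for
$(x_1^d,\dots,x_{n-1}^d,x_n^{d/w})$, which has the same integral closure as
$\fa_d$. Since $m>0$, we have $\nu_0/d\neq\lambda$.

The divisor over $V$ with $\ord t=1$ and $\ord y_k=m$ has data
$(d+m,\nu_0+cm)$. On it, the $n-1$ functions $y_1/t^m,\dots,y_c/t^m$ and
$(x_2/x_1)^{d+m}$ are algebraically independent. Taking $t=x_1$ and
$y_k=P_k/x_1^{\deg P_k}$, they are quotients of elements of $\cI$ of minimal
order. So this is a Rees divisor with ratio $\lambda$.

For $\lambda=c$ take $w=1$ and $d>n$, and omit the summand $\fa_{d+m}$. The same
argument gives $Z_\cI=n/(n+ds)$. Blowing up the cone over $V$ produces a Rees
divisor with data $(1,c)$.
\end{proof}

\begin{remark}
For $\lambda<c$, non-zero contributions of different divisors can also cancel.
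Let $P$ be a general quartic form and $Q_1,Q_2$ general quadratic forms in
$x_1,x_2,x_3$. Consider the ideal
\[
\fb_{4w}(P,x_4,\dots,x_n)\cdot\fb_{d-4w}(Q_1^2,Q_2^2,x_4,\dots,x_n).
\]
Its pull-back differs from that of $\fa_d$ along a curve with Euler
characteristic $-4$, and at four further points. By the toric formula, the
contribution of every point of the curve, and of each of the four points,
changes by the same amount
\[
-\frac{ms}{(\nu_0+ds)(d+m)(s+\lambda)} .
\]
So the curve and the points each contribute a pole at $-\lambda$, and these
contributions add up to zero.
\end{remark}

\begin{remark}
The other implication of Theorem~\ref{main} fails arbitrarily close to the
bound. For $k\ge5$, the zeta function of $f=x_3^2+x_1^3x_2^2+x_1^k$ has a pole at
$-1+\frac1{2k}$ \cite[(3.2.3)]{SV}. By \eqref{shift}, that of
$(f,x_4,\dots,x_n)$ has a pole at $-c+\frac1{2k}$. But the only Rees divisor of
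this ideal has ratio $c$, there is no rupture divisor, and the singularity is
not isolated.
\end{remark}

\section{Other zeta functions}

As in \cite{R,RV}, we call $s_0$ a pole of the Hodge zeta function if
$T=q^{-s_0}$ is a pole of this rational function in $T$. Every pole of the
topological zeta function is a pole of the Hodge zeta function, see
\cite[Section 6]{VV}. In our range the converse holds too.

\begin{corollary}
The Hodge zeta function and the topological zeta function of an ideal in $n$
variables have the same poles smaller than $-(n-2)$.
\end{corollary}

\begin{proof}
Let $\lambda>c$, and suppose that $-\lambda$ satisfies none of the conditions
of Theorem~\ref{main}. Then $\lambda\ne\lct$, so we may assume that
$\lambda>\lct$. The proof of Proposition~\ref{split} gives
\[
Z^{\rm Hod}_\cI=Z^{\rm Hod}_\cJ+\frac{q^c(1-T)}{q^c-T}\,Z^{\rm Hod}_S ,
\]
where $Z^{\rm Hod}_S$ is defined with the strata $E_I^\circ\cap S_0$.

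The first term has no pole at $-\lambda$. In cases (b) and (c) of the proof of
Proposition~\ref{ci}, this follows from \eqref{jets} and the resolutions used
there; the formula of \cite{LMVV} also holds for Hodge polynomials. In all
other cases it follows from Lemma~\ref{nopole}.

By the proof of Proposition~\ref{surface}, the curves of $S$ with ratio
$\lambda$ are complete, rational and disjoint. On each of them, the values
$\alpha_p\ne1$ are either the single value $-1$ or two opposite non-zero
values. The contribution of such a curve to the residue is a multiple of
\[
q+1+\sum_p\Bigl(\frac{q-1}{q^{\alpha_p}-1}-1\Bigr),
\]
which is zero in both cases.
\end{proof}

\end{document}
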